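\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FTP}{\mathrm{FTP}}
\newcommand{\btwo}[1]{b_{#1}^{(2)}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\title{Dimension drop from an order and its reverse}
\author{Claude}
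\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fisher and Klinge: the top-degree \(\ell^2\)-Betti number of a residually (poly-\(\Z\) virtually nilpotent) group of finite type is zero exactly when the cohomological dimension drops along a residual chain with poly-\(\Z\) virtually nilpotent quotients.

The proof builds a left inverse of the top boundary map out of two series expansions, one for a right order and one for its reverse. It works over every field, and for every residual chain whose quotients are locally indicable and amenable.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the link between the top-degree \(\ell^2\)-Betti number of a group and the cohomological dimension of its normal subgroups. If \(G/N\) is infinite and amenable and \(\cd_\Q(N)<d\), then \(\btwo{d}(G)=0\) by a theorem of Gaboriau \cite[Th\'eor\`eme 6.6]{Gab}. Converses need further hypotheses on \(G\). Kielak and Linton found one for hyperbolic virtually compact special groups \cite{KL}. Fisher found one for RFRS groups \cite{Fis}, using Kielak's work on their Linnell division rings \cite{Kie}.

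Fisher and Klinge \cite{FK} went on to treat residually (poly-\(\Z\) and virtually nilpotent) groups, or \emph{RPVN} groups, and showed that the dimension drops along every suitable residual chain. Fisher and S\'anchez-Peralta \cite{FSP} then simplified the proof and removed the nilpotence hypothesis. Both proofs rest on a structure theorem of Okun and Schreve \cite[Theorem 5.1]{OS}, which exhausts the division ring of \(G\) by iterated rings of Malcev--Neumann series. We give a direct proof that needs neither these rings nor that theorem.

\subsection{The main results}

A \emph{residual chain} is a sequence \(G=N_0\geqslant N_1\geqslant\cdots\) of normal subgroups of \(G\) with trivial intersection. Let \(k\) be a field. As in \cite{FK}, we call \(G\) of \emph{type \(\FTP_d(k)\)} if the trivial \(kG\)-module \(k\) has a projective resolution
\[
    0\rightarrow P_d\xrightarrow{\ \partial\ }P_{d-1}\rightarrow\cdots\rightarrow P_0\rightarrow k\rightarrow 0
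\]
with \(P_d\) finitely generated. Groups of type \(\FP(k)\) with \(\cd_k(G)=d\) have this property. The Betti numbers \(\btwo{d}(G;k)\) are computed with coefficients in the Hughes-free division ring \(\D\) of \(kG\), and for \(k=\Q\) they are the usual \(\ell^2\)-Betti numbers (see Section~\ref{subsec:div}).

\begin{mainthm}\label{thm:A}
Let \(G\) be a countable group of type \(\FTP_d(k)\), and let \((N_m)\) be a residual chain in \(G\) such that every \(G/N_m\) is locally indicable and amenable. The following are equivalent:
\begin{enumerate}
    \item \(\btwo{d}(G;k)=0\);
    \item \(\cd_k(N_m)<d\) for all sufficiently large \(m\);
    \item \(\hd_k(N_m)<d\) for some \(m\).
\end{enumerate}
\end{mainthm}

\begin{rem}
Poly-\(\Z\) groups are locally indicable and amenable. Hence Theorem~\ref{thm:A} contains \cite[Theorem A]{FK}, its general form \cite[Theorem 6.7]{FK}, and \cite[Theorem 4.2]{FSP}. For poly-\(\Z\) quotients, the only non-elementary results we quote are those needed to state the theorem: the existence and uniqueness of \(\D\), and its relation to \(\ell^2\)-Betti numbers.
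\end{rem}

The substance of Theorem~\ref{thm:A} lies in the following statement about a single matrix.

\begin{mainthm}\label{thm:B}
Let \(G\) be a countable group with a residual chain \((N_m)\) such that every \(G/N_m\) is locally indicable and amenable. Let \(A\) be an \(n\times r\) matrix over \(kG\) whose rows are left linearly independent over \(\D\). Then, for all sufficiently large \(m\), the map
\[
    (kG)^n\rightarrow(kG)^r,\qquad x\mapsto xA
\]
has a \(kN_m\)-linear left inverse.
\end{mainthm}

In dimension two we obtain free kernels.

\begin{maincor}\label{cor:C}
Let \(G\) be finitely generated with \(\cd_k(G)\leqslant2\), and let \((N_m)\) be a residual chain in \(G\) such that every \(G/N_m\) is locally indicable and amenable. Then \(\btwo{2}(G;k)=0\) if and only if \(N_m\) is free for all sufficiently large \(m\).
\end{maincor}

This applies, for example, to the rational derived series of a residually rationally solvable group. It answers \cite[Question 7.1]{FK} and \cite[Question 1.3]{FSP} for classes of locally indicable amenable groups that are closed under subgroups and finite direct products.

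\subsection{The proof and its sources}

The proof in \cite{FK} passes through multicharacters and Novikov rings of finite-index subgroups. The proof in \cite{FSP} first refines the chain to have free Abelian factors, and forms the Okun--Schreve rings from all orders on all of these factors. It then invokes the structure theorem, and covers a coinduced module by \(2^h\) modules over one of the rings, where \(h\) is the Hirsch length of the quotient.

We leave the chain as it is and give each \(G/N_m\) one right order. There are three steps, and at no point are two infinite series multiplied.
\begin{enumerate}
    \item The division ring \(\D\) acts on a module of series with well-ordered support in \(G/N_m\).
    \item Each element of \(\D\) preserves the series whose terms lie in \(kG\), once \(m\) is large. This is seen by examining a single leading term.
    \item A right inverse of \(A\) over \(\D\) therefore has two expansions with terms in \(kG\), one for the order and one for its reverse. Splicing them gives the left inverse in Theorem~\ref{thm:B}.
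\end{enumerate}

Step (1) is a lemma of Dubrovin \cite{Dub}, which we reprove; see also \cite{Ber,Gra}. Series over right-ordered quotients are used in \cite{FSP} as well. Step (2) is modelled on Eizenbud--Lichtman \cite[Proposition 4.3]{EL} and Okun--Schreve \cite{OS}. From them we take the idea of showing that a subring is closed under inverses by descending the chain until finitely many leading coefficients become monomials. The use of Ore fractions to get this finiteness also comes from \cite{OS}. The saving here is that the subring is defined as a stabiliser, so that no iterated construction is required. Step (3) replaces the cohomological arguments of \cite{FK,FSP}. It descends from Fisher's use of two opposite characters in \cite{Fis}.

\section{Preliminaries}

\begin{notation}
From now on, \(k\) is a field, \(G\) is a countable group, and \((N_m)\) is a residual chain such that every \(Q_m=G/N_m\) is locally indicable and amenable. In particular, \(G\) is locally indicable and hence torsion-free. Resolutions consist of left modules, and matrices act on row vectors from the right.
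\end{notation}

\subsection{Orders on the quotients}\label{subsec:orders}

A \emph{right order} on a group is a total order that is invariant under right multiplication. Every locally indicable group has one \cite{BH}; for a poly-\(\Z\) group, a lexicographic order will do. Choose a right order on each \(N_i/N_{i+1}\leqslant Q_{i+1}\). For distinct \(p,q\in Q_m\), let \(i\) be maximal such that \(qp\inv\in N_i/N_m\), and put \(p<q\) if the image of \(qp\inv\) in \(N_i/N_{i+1}\) is positive.

This defines right orders on the groups \(Q_m\) for which the projections \(Q_l\rightarrow Q_m\), \(l\geqslant m\), are weakly increasing. We call a family of right orders with this property \emph{compatible}. Reversing every order in a compatible family gives another compatible family.

\subsection{Division rings}\label{subsec:div}

Let \(\D\) be a division ring that contains \(kG\) and is generated by it. For \(H\leqslant G\), let \(\D_H\) be the division subring generated by \(kH\). One calls \(\D\) \emph{Hughes-free} if the sum \(\sum_{j\in\Z}\D_Kt^j\) is direct whenever \(K\lhd H\leqslant G\) and \(H/K\) is infinite cyclic with generator \(tK\). (Requiring this only for finitely generated \(H\) is equivalent, since any relation involves finitely many group elements.)

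For a residually (locally indicable and amenable) group, a Hughes-free division ring exists \cite[Corollary 1.3]{JZ} and is unique \cite{Hug}. We denote it by \(\D\) and put
\[
    \btwo{d}(G;k)=\dim_\D\Tor_d^{kG}(\D,k).
\]
For \(k=\Q\), this is the \(d\)th \(\ell^2\)-Betti number of \(G\), by \cite{JZLA} and \cite[Lemma 10.28]{Luc}.

For \(q=N_mg\in Q_m\), put \(\D_q=\D_{N_m}g\). Since \(G\) normalises \(\D_{N_m}\), we have \(\D_p\D_q=\D_{pq}\), and the inverse of a nonzero element of \(\D_q\) lies in \(\D_{q\inv}\). Thus \(S_m=\sum_{q\in Q_m}\D_q\) is a subring of \(\D\) containing \(kG\). The next lemma is standard.

\begin{lem}\label{lem:ore}
The sum \(S_m=\bigoplus_{q\in Q_m}\D_q\) is direct. Moreover, \(S_m\) is a left and right Ore domain whose division ring of fractions is \(\D\).
\end{lem}
\begin{proof}
If \(Q_m\) is poly-\(\Z\), directness follows by applying the Hughes-free condition at each step of a subnormal series from \(N_m\) to \(G\) with infinite cyclic factors. In general it is a case of Gr\"ater's theorem that \(\D_H\otimes_{kH}kG\rightarrow\D\) is injective for all \(H\leqslant G\) \cite[Corollary 8.3]{Gra}.

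The Ore condition follows from Tamari's counting argument \cite{Tam}. Let \(a,b\in S_m\) be nonzero and supported in a finite set \(E\subseteq Q_m\). By amenability, there is a finite \(F\subseteq Q_m\) with \(|EF|<2|F|\). Counting dimensions over \(\D_{N_m}\) gives a nonzero solution of \(au=bv\) with \(u,v\) supported in \(F\). The other side is symmetric. The fractions \(ab\inv\) therefore form a division ring containing \(kG\), which must be \(\D\).
\end{proof}

\section{Series with well-ordered support}\label{sec:series}

\begin{notation}
Fix a compatible family of right orders. Let \(W_m\) be the additive group of formal sums
\[
    w=\sum_{q\in Q_m}w_q,\qquad w_q\in\D_q,
\]
whose \emph{support} \(\supp(w)=\{q:w_q\neq0\}\) is well-ordered. Let \(V_m\subseteq W_m\) consist of the sums all of whose terms \(w_q\) lie in \(kG\). Then \(S_m\subseteq W_m\) and \(kG\subseteq V_m\). For \(w\neq0\), put \(\nu_m(w)=\min\supp(w)\), and let \(\lt_m(w)=w_{\nu_m(w)}\) be the \emph{leading term} of \(w\). Put \(\nu_m(0)=\infty\).
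\end{notation}

\subsection{The action of the division ring}

The ring \(kN_m\) acts on \(W_m\) from the left, term by term. The ring \(S_m\) acts from the right by
\begin{equation}\label{eq:product}
    (wa)_p=\sum_{x\in\supp(a)}w_{px\inv}\,a_x .
\end{equation}
Here \(\supp(wa)\) is well-ordered because it lies in finitely many right translates of \(\supp(w)\). The two actions commute.

For nonzero \(a\in S_m\), define \(\mu_a\colon Q_m\rightarrow Q_m\) by
\[
    \mu_a(q)=\min\{qx:x\in\supp(a)\}.
\]
This is an increasing bijection, with inverse \(p\mapsto\max\{px\inv:x\in\supp(a)\}\). Suppose \(w\neq0\) and \(q=\nu_m(w)\). If \(p\leqslant\mu_a(q)\) and \(x\in\supp(a)\), then \(px\inv\leqslant q\), with equality exactly when \(p=\mu_a(q)=qx\). So \eqref{eq:product} gives
\begin{equation}\label{eq:lead}
    \nu_m(wa)=\mu_a(q),\qquad \lt_m(wa)=\lt_m(w)\,a_x,\qquad\text{where } x=q\inv\mu_a(q).
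\end{equation}

\begin{lem}[Dubrovin]\label{lem:dubrovin}
Every nonzero \(a\in S_m\) acts bijectively on \(W_m\).
\end{lem}
\begin{proof}
Injectivity is clear from \eqref{eq:lead}. Given \(u\in W_m\), call \(w\in W_m\) an \emph{approximation} if
\[
    \nu_m(u-wa)>\mu_a(q)\quad\text{for all }q\in\supp(w).
\]
For instance, \(0\) is an approximation. Order the approximations by the relation of being an initial segment. The union \(w\) of a chain of approximations has well-ordered support, and it is again an approximation. Indeed, each \(q\in\supp(w)\) lies in the support of some member \(w'\) of the chain. Then \(\nu_m(w-w')>q\), so both summands of \(u-wa=(u-w'a)-(w-w')a\) are supported above \(\mu_a(q)\).

By Zorn's Lemma, there is a maximal approximation \(w\). Suppose that \(e=u-wa\) is nonzero, and write \(\nu_m(e)=\mu_a(q)=qx\). Then \(q\) lies above \(\supp(w)\). The element \(z=\lt_m(e)a_x\inv\in\D_q\) satisfies \(\nu_m(e-za)>\mu_a(q)\) by \eqref{eq:lead}, so \(w+z\) is a larger approximation. This contradiction shows that \(wa=u\).
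\end{proof}

By Lemmas~\ref{lem:ore} and~\ref{lem:dubrovin} and the universal property of Ore localisation, the action of \(S_m\) extends to \(\D\). Thus \(W_m\) is a \((kN_m,\D)\)-bimodule.

\subsection{Series with terms in the group algebra}

We need to compare two levels \(m\leqslant l\) of the chain. For \(w\in W_l\) and \(q\in Q_m\), let \(w_q\in W_l\) be the sum of the terms of \(w\) indexed by preimages of \(q\). If \(w\neq0\), then by compatibility there is a least \(q\in Q_m\) with \(w_q\neq0\). We extend our notation by writing \(\nu_m(w)=q\) and \(\lt_m(w)=w_q\). Compatibility also gives \(\lt_l(\lt_m(w))=\lt_l(w)\).

\begin{lem}\label{lem:finite}
Let \(f\in\D\) be nonzero and let \(m\geqslant0\). There is a family \((c_q)_{q\in Q_m}\) of nonzero elements of \(S_m\), taking only finitely many values, such that
\[
    \lt_m(wf)=\lt_m(w)\,c_{\nu_m(w)}
\]
for all \(l\geqslant m\) and all nonzero \(w\in W_l\).
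\end{lem}
\begin{proof}
The elements of \(\D\) whose action on \(W_l\) commutes with all the maps \(w\mapsto w_q\), \(q\in Q_m\), form a division subring. It contains \(kN_m\), and hence \(\D_{N_m}\). Also, \((wg)_p=w_{px\inv}g\) whenever \(g\in G\) has image \(x\) in \(Q_m\). Together these facts show that \eqref{eq:product} holds for all \(w\in W_l\) and \(a\in S_m\). Since nonzero elements of \(\D\) act injectively, \eqref{eq:lead} holds for them too.

Write \(f=ab\inv\) with \(a,b\in S_m\), and let \(q=\nu_m(w)\). Applying \eqref{eq:lead} to both sides of \((wf)b=wa\) gives
\[
    \nu_m(wf)=\mu_b\inv(\mu_a(q)),\qquad \lt_m(wf)\,b_y=\lt_m(w)\,a_x,
\]
where \(x\in\supp(a)\) and \(y\in\supp(b)\) depend only on \(q\). Take \(c_q=a_xb_y\inv\).
\end{proof}

\begin{prop}\label{prop:integral}
Every \(f\in\D\) satisfies \(V_lf\subseteq V_l\) for all sufficiently large \(l\).
\end{prop}
\begin{proof}
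The elements with this property form a subring of \(\D\) containing \(kG\), so it is enough to show that this subring is closed under inverses. Let \(f\neq0\) satisfy \(V_lf\subseteq V_l\) for all \(l\geqslant m\), and let \((c_q)_{q\in Q_m}\) be as in Lemma~\ref{lem:finite}. If \(g\in G\) has image \(q\) in \(Q_m\), then \(g\in V_m\), so \(gc_q=\lt_m(gf)\in kG\). Hence every \(c_q\) lies in \(kG\).

Only finitely many elements of \(G\) occur in the \(c_q\). Let \(l\geqslant m\) be large enough that they have distinct images in \(Q_l\). Each nonzero term of \(c_q\), viewed in \(S_l\), then lies in \(k^\times G\). So for any nonzero \(w\in W_l\), Lemma~\ref{lem:finite} and \eqref{eq:lead} give
\begin{equation}\label{eq:monomial}
    \lt_l(wf)=\lt_l\bigl(\lt_m(w)\,c_{\nu_m(w)}\bigr)\in\lt_l(w)\,k^\times G .
\end{equation}

Now let \(v\in V_l\) and suppose that \(w=vf\inv\) is not in \(V_l\). Let \(p\in Q_l\) be least with \(w_p\notin kG\), and let \(u\in V_l\) be the sum of the terms of \(w\) before \(w_p\). Then \((w-u)f=v-uf\) lies in \(V_l\). By \eqref{eq:monomial}, however, its leading term belongs to \(w_pk^\times G\), and so is not in \(kG\). This contradiction proves that \(V_lf\inv\subseteq V_l\).
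\end{proof}

\section{Cohomological dimension along the chain}

We first prove the splitting theorem. The point is that a set which is well-ordered for both an order and its reverse is finite.

\begin{proof}[Proof (of Theorem~\ref{thm:B})]
Choose a matrix \(B\) over \(\D\) with \(AB=I_n\). Let \(V_m^+\) and \(V_m^-\) be given by Section~\ref{sec:series} for a compatible family of orders and for its reverse. By Proposition~\ref{prop:integral}, the entries of \(B\) preserve both \(V_m^+\) and \(V_m^-\) for all sufficiently large \(m\). For such an \(m\), we obtain \(kN_m\)-linear maps
\[
    \beta^\pm\colon(kG)^r\rightarrow(V_m^\pm)^n,\qquad y\mapsto yB,
\]
and both satisfy \(\beta^\pm(xA)=x\) for all \(x\in(kG)^n\).

Let \(y_1,y_2,\dots\) generate \((kG)^r\) as a \(kN_m\)-module. Let \(X_j^\pm\subseteq Q_m\) be the union of the supports of the coordinates of \(\beta^\pm(y_j)\). Each \(X_i^+\cap X_j^-\) is well-ordered in both directions, and so is finite. We separate the two families by the classical diagonal construction
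\[
    Z=\bigcup_{j\geqslant1}\Bigl(X_j^-\smallsetminus(X_1^+\cup\dots\cup X_j^+)\Bigr).
\]
For every \(j\), the sets
\[
    X_j^+\cap Z\subseteq\bigcup_{i<j}(X_j^+\cap X_i^-)
    \qquad\text{and}\qquad
    X_j^-\smallsetminus Z\subseteq\bigcup_{i\leqslant j}(X_i^+\cap X_j^-)
\]
are finite. Define
\[
    \sigma(y)=\sum_{q\in Z}\beta^+(y)_q+\sum_{q\notin Z}\beta^-(y)_q .
\]
This formal sum is \(kN_m\)-linear in \(y\), because \(kN_m\) acts term by term. It is finite for each generator \(y_j\), and hence for every \(y\). Thus \(\sigma\) takes values in \((kG)^n\). Finally, \(\sigma(xA)=x\), since \(\beta^+(xA)=\beta^-(xA)=x\).
\end{proof}

The main theorem now follows by routine homological algebra.

\begin{proof}[Proof (of Theorem~\ref{thm:A})]
If \(d=0\), then \(G\) is trivial and all three conditions fail, so let \(d\geqslant1\). Fix a resolution \(P_\bullet\) as in the definition of type \(\FTP_d(k)\).

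Assume (1), which says that \(\D\otimes_{kG}\partial\) is injective. Choose \(C\) with \(P_d\oplus C\cong(kG)^n\), and embed \(P_{d-1}\oplus C\) as a direct summand of a free module. The image of \(\partial\oplus\mathrm{id}_C\) lies in the span of finitely many basis elements. So this map is described by a finite matrix over \(kG\), whose rows are independent over \(\D\). By Theorem~\ref{thm:B}, \(\partial\) has a \(kN_m\)-linear left inverse for all sufficiently large \(m\). Then \(P_{d-1}/\partial P_d\) is projective over \(kN_m\), and
\[
    0\rightarrow P_{d-1}/\partial P_d\rightarrow P_{d-2}\rightarrow\cdots\rightarrow P_0\rightarrow k\rightarrow0
\]
is a projective resolution over \(kN_m\) of length \(d-1\). This proves (2).

Since \(\hd_k\leqslant\cd_k\), (2) implies (3). The remaining implication is known \cite[Proposition 3.18]{FK}, and we include the usual short argument. Assume (3). Lemma~\ref{lem:ore} gives \(S_m\cong\D_{N_m}\otimes_{kN_m}kG\) as right \(kG\)-modules, so
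\[
    \Tor_d^{kG}(S_m,k)\cong\Tor_d^{kN_m}(\D_{N_m},k)=0
\]
by Shapiro's Lemma. The Ore localisation \(\D\) is flat over \(S_m\), and therefore
\[
    \Tor_d^{kG}(\D,k)\cong\D\otimes_{S_m}\Tor_d^{kG}(S_m,k)=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:C})]
Take a projective resolution \(0\rightarrow P_2\rightarrow P_1\rightarrow P_0\rightarrow k\rightarrow0\) with \(P_1\) finitely generated. If \(\btwo{2}(G;k)=0\), then \(\D\otimes_{kG}P_2\) is finite-dimensional. As in \cite[Lemma 3.1]{JZL}, this makes \(P_2\) finitely generated: viewed as a summand of a free module, it lies in the span of finitely many basis elements, and it is a summand of that span. Theorem~\ref{thm:A} now gives \(\cd_k(N_m)\leqslant1\) for large \(m\). A torsion-free group with \(\cd_k\leqslant1\) is free by the Stallings--Swan theorem \cite{Sta,Swa}.

Conversely, if \(N_m\) is free, then \(\hd_k(N_m)<2\). The proof that (3) implies (1) used no finiteness hypothesis, so \(\btwo{2}(G;k)=0\).
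\end{proof}

\section{Questions}

Amenability entered the proof of Theorem~\ref{thm:B} only through the Ore condition, which supplied both the action of \(\D\) on \(W_m\) and the finiteness in Lemma~\ref{lem:finite}. We do not know whether it can be dropped. The case \(d=2\) of the following question is essentially what remains of \cite[Question 1.3]{FSP}.

\begin{q}
Let \(G\) be a countable group of type \(\FTP_d(\Q)\) with \(\btwo{d}(G)=0\), and let \((N_m)\) be a residual chain with locally indicable quotients. Is \(\cd_\Q(N_m)<d\) for all sufficiently large \(m\)?
\end{q}

\end{document}
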